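\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of Joshi's\\ Noether-Lefschetz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the Noether-Lefschetz theorem of
K.~Joshi \cite{Joshi}. Let $X$ be a smooth complex projective threefold with
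a very ample line bundle $L$. The theorem says that for $n\geq n_0(X,L)$, the
normal surfaces in $|L^n|$ which carry a Weil divisor class not coming from
$X$ form a set of codimension at least two. It concerns integral classes, and
singular surfaces as well as smooth ones. Our proof also shows that
\emph{$n_0=5$ works for every pair $(X,L)$}. This uniform bound is sharp, and
we have not found it in the literature.

Joshi reduces the theorem, through three infinitesimal statements, to seven
vanishing assertions for coherent cohomology. Several of these involve kernel
bundles on blowups of $X$. A second proof can be assembled from other work.
The smooth surfaces are covered by Lopez and Maclean \cite{LM} (see also Ein
and Lazarsfeld \cite[Proposition 3.4]{EL}), who use infinitesimal variations
of Hodge structure, a Koszul vanishing theorem and a Macaulay-Gotzmann
inequality. Their bounds on the codimension grow with $n$, and we do not
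recover that. The singular surfaces can be treated by applying the theorem of
Moishezon \cite{Moishezon}, or that of Ravindra and Srinivas \cite{RS}, to a
blowup. We use none of these results, and we need no Hodge filtration,
monodromy theorem or Koszul cohomology.

The idea is as follows. An extra divisor on a smooth surface $Y$ gives a
nonzero $3$-cycle in $X\setminus Y$. Forms with a simple pole along $Y$ have
period zero on this cycle, but some rational form has a nonzero period. We
take the \emph{least} pole order at which a nonzero period occurs in the given
family of surfaces, and differentiate once. The result is a nonzero linear
functional which kills all multiples of the tangent space of the family. If
the family has codimension at most one, a line of linear algebra shows that
the functional is evaluation at a point. Stokes' theorem forbids this.

Periods over tubes and their derivatives are the tools of Griffiths
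\cite{Griffiths}. That such derivatives reach forms of every pole order is
also exploited in \cite{Schnell} and \cite{BHLSY}. The reduction to a
multiplication map goes back to \cite{CGGH} and to Green \cite{Green}. The
exact forms which finish our argument serve in \cite[Section 4]{LM} to remove
base points, and blowing up the singular point is taken from \cite{Joshi}. Two
steps account for the simplification. The choice of the least pole order
replaces the Hodge theory, together with the hypothesis
$H^1(\Omega^2_X\otimes L^n)=0$ and its analogues on blowups. The identity
(\ref{swap}) replaces the Koszul and kernel bundle computations. It adapts the
classical fact that a form with a catalecticant matrix of rank one is a power
of a linear form.

Section~\ref{gen} lists the textbook results that we quote and recalls the
tube map. The functional is constructed in Section~\ref{machine}.
Section~\ref{locus} reduces the theorem to two statements about smooth
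surfaces. In Section~\ref{main} we state the theorem and prove these two
statements.

\section{Notations and standard facts}\label{gen}

We work over $\CC$, and $X$ is a smooth projective threefold. If $f$ is a
nonzero section of an ample line bundle $A$, we write $Y_f$ for its zero
scheme and $U_f$ for the affine variety $X\setminus Y_f$. The product of two
spaces of sections means the span of the products of their elements.

\begin{defn}
The \emph{Noether-Lefschetz locus} of $|A|$ is the set of normal $Y\in|A|$ for
which $\Pic(X)\to CH^1(Y)$ is not surjective. It has \emph{codimension at
least two} if it is contained in a countable union of closed subvarieties of
$|A|$ of codimension at least two.
\end{defn}

Besides Kodaira vanishing and the theorems of Bertini and Ehresmann, we quote
the following facts.

\begin{description}
\item[(A)] If $U$ is a smooth affine threefold, then $H_3(U,\ZZ)$ is torsion
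free \cite{AF}, and every class in $H^3(U,\CC)$ is represented by a regular
algebraic $3$-form \cite{Grothendieck}. So every nonzero element of
$H_3(U,\ZZ)$ has a nonzero period against such a form.

\item[(B)] Let $\F$ be a coherent sheaf on a projective space which is
$r$-regular, that is, $H^i(\F(r-i))=0$ for $i>0$. Then for $m\geq r$ the sheaf
$\F(m)$ is globally generated and
$H^0(\OO(1))\cdot H^0(\F(m))=H^0(\F(m+1))$ \cite[Theorem 1.8.3]{Lazarsfeld}.

\item[(C)] The effective divisors in the fibres of a smooth projective
morphism to a variety $B$ are parametrised by an open and closed subscheme of
the relative Hilbert scheme. It carries a universal Cartier divisor and has
countably many irreducible components, each projective over $B$
\cite[I.1.4, I.1.13]{Kollar}.
\end{description}

Suppose that $Y=Y_f$ is smooth. The homology sequence of the pair $(X,U_f)$,
with the Thom isomorphism and Poincar\'e duality, gives an exact sequence
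\[
H^2(X,\ZZ)\longrightarrow H^2(Y,\ZZ)=H_2(Y,\ZZ)
\stackrel{\tau}{\longrightarrow} H_3(U_f,\ZZ).
\]
The first map is restriction. The \emph{tube map} $\tau$ replaces each point
of a cycle by a small circle around $Y$. For $\eta\in H^0(K_X\otimes A)$, the
residue of $\eta/f$ is a holomorphic $2$-form on $Y$, and so it restricts to
zero on every curve. Hence for every divisor $C$ on $Y$,
\begin{equation}\label{residue}
\int_{\tau[C]}\frac{\eta}{f}=2\pi i\int_C\Res\frac{\eta}{f}=0 .
\end{equation}

\begin{lemma}\label{tube}
The line bundle $\OO_Y(C)$ extends to $X$ if and only if $\tau[C]=0$.
\end{lemma}

\begin{proof}
Necessity follows from the exact sequence. Conversely, if $\tau[C]=0$ then
$[C]=\xi|_Y$ with $\xi\in H^2(X,\ZZ)$. Since $H^2(X,A^{-1})=0$, the map
$H^1(\OO_X)\to H^1(\OO_Y)$ is surjective and $H^2(\OO_X)\to H^2(\OO_Y)$ is
injective. Now compare the exponential sequences of $X$ and $Y$. The image of
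$\xi$ in $H^2(\OO_X)$ dies on $Y$, so it is zero, and $\xi=c_1(N)$ for some
$N\in\Pic(X)$. Then $\OO_Y(C)\otimes N^{-1}$ comes from $H^1(\OO_Y)$, hence
from $H^1(\OO_X)$, and so it extends to $X$.
\end{proof}

\section{The first nonzero period}\label{machine}

The following proposition will be applied both to $X$ and to its blowup at a
point.

\begin{propose}\label{period}
Let $A$ be ample, and let $D\subset H^0(X,A)\setminus\{0\}$ be a nonempty
smooth locally closed subvariety. Assume that for all $f\in D$ the surface
$Y_f$ is smooth and lies in the Noether-Lefschetz locus. Then there are a
point $f\in D$, an integer $k\geq1$ and a nonzero linear functional $\mu$ on
$H^0(K_X\otimes A^{k+1})$ such that
\begin{description}
\item[\rm(\ref{period}.1)] $\mu(g\eta)=0$ for all $g\in T_fD\subset H^0(A)$
and $\eta\in H^0(K_X\otimes A^k)$;
\item[\rm(\ref{period}.2)] $\mu\big(f^{k+1}d(\beta/f^k)\big)=0$ for all
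$\beta\in H^0(\Omega^2_X\otimes A^k)$.
\end{description}
\end{propose}

\begin{proof}
Replace $D$ by a small ball in it, over which the family of pairs $(X,Y_f)$ is
differentiably trivial. The groups $H_3(U_f,\ZZ)$ are then identified with one
countable group. For $\Gamma$ in this group and $\eta\in H^0(K_X\otimes A^k)$,
consider the period $\int_\Gamma\eta/f^k$ as a function of $f\in D$. A cycle
representing $\Gamma$ in $U_f$ is compact, and it represents $\Gamma$ in
$U_{f'}$ for all $f'$ near $f$. So we may differentiate under the integral
sign. The period is holomorphic, and its derivative along $g\in T_fD$ is
\begin{equation}\label{derivative}
\partial_g\int_\Gamma\frac{\eta}{f^k}=-k\int_\Gamma\frac{g\eta}{f^{k+1}} .
\end{equation}

By Lemma~\ref{tube} and (\ref{residue}), the ball $D$ is covered by the
countably many closed analytic subsets
\[
\Big\{f\in D:\ \int_\Gamma\eta/f=0\ \text{ for all }
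\eta\in H^0(K_X\otimes A)\Big\},\qquad \Gamma\neq0 .
\]
By Baire's theorem one of them is the whole of $D$. Fix the corresponding
$\Gamma$.

Every regular $3$-form on $U_f$ can be written as $\zeta/f^{k+1}$ with
$k\geq0$ and $\zeta\in H^0(K_X\otimes A^{k+1})$. By (A), the functional
\[
\mu(\zeta)=\int_\Gamma\frac{\zeta}{f^{k+1}}
\]
is therefore nonzero for some pair $(f,k)$ with $f\in D$. Among all such pairs
choose one with $k$ least. By the choice of $\Gamma$ we have $k\geq1$. By
minimality, the periods with a pole of order $k$ vanish identically on $D$, so
(\ref{derivative}) gives (\ref{period}.1). Finally, (\ref{period}.2) is
Stokes' theorem.
\end{proof}

\section{The Noether-Lefschetz locus in families}\label{locus}

We first recall why the locus is a countable union of subvarieties.

\begin{lemma}\label{countable}
Let $\X\to B$ be a smooth projective family of threefolds over a smooth
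variety. Let $\Y\subset\X$ be a divisor, smooth over $B$, with $Y_b$ ample in
$X_b$ for all $b$. Then the set of $b$ for which $\Pic(X_b)\to\Pic(Y_b)$ is
not surjective is a countable union of closed subvarieties of $B$.
\end{lemma}

\begin{proof}
Apply (C) to $\Y\to B$. The family of pairs $(X_b,Y_b)$ is locally trivial
topologically, and along a component of the space of divisors the class $[C]$
is locally constant. So $\tau[C]$ vanishes everywhere or nowhere on that
component. Effective divisors generate $\Pic(Y_b)$. By Lemma~\ref{tube}, our
set is thus the union of the images of the components on which
$\tau[C]\neq0$. These images are closed.
\end{proof}

Let $A$ be very ample. For $x\in X$ let $\pi:\tX_x\to X$ be the blowup at $x$,
let $E$ be its exceptional divisor, and put $A_x=\pi^*A\otimes\OO(-2E)$. The
map $Y\mapsto\tY=\pi^*Y-2E$ identifies the members of $|A|$ singular at $x$
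with the members of $|A_x|$.

\begin{propose}\label{reduction}
Assume that
\begin{description}
\item[\rm(\ref{reduction}.1)] no locally closed subvariety of codimension at
most one in $|A|$ consists of smooth surfaces in the Noether-Lefschetz locus;
\item[\rm(\ref{reduction}.2)] for each $x\in X$, the bundle $A_x$ is ample and
$|A_x|$ has a smooth member outside its Noether-Lefschetz locus.
\end{description}
Then outside a countable union of closed subvarieties of codimension at least
two, every $Y\in|A|$ is normal and $\Pic(X)\to CH^1(Y)$ is surjective.
\end{propose}

\begin{proof}
For the smooth members this follows from Lemma~\ref{countable} and
(\ref{reduction}.1). The singular members form the image in $|A|$ of
\[
I=\{(x,Y)\in X\times|A|:\ Y\text{ is singular at }x\}.
\]
Being singular at $x$ imposes four independent linear conditions. So $I$ is a
projective bundle over $X$, irreducible of dimension $\dim|A|-1$. It is
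therefore enough to treat the pairs $(x,Y)$ outside a countable union of
proper closed subvarieties of $I$.

Blowing up the tautological section of $X\times I\to I$ puts the pairs
$(\tX_x,\tY)$ in a family over $I$. Apply Lemma~\ref{countable} over the open
set where $\tY$ is smooth. By (\ref{reduction}.2), this open set is nonempty
and the closed subvarieties given by the lemma are proper. So we may assume
that $\tY$ is smooth and that $\Pic(\tX_x)\to\Pic(\tY)$ is surjective. Then
$Y\setminus\{x\}=\tY\setminus E$ is smooth, so the hypersurface $Y$ is normal.
The composite
\[
\Pic(X)\oplus\ZZ E=\Pic(\tX_x)\longrightarrow\Pic(\tY)\longrightarrow
\Pic(\tY\setminus E)=CH^1(Y)
\]
is surjective and kills $E$. Hence $\Pic(X)\to CH^1(Y)$ is surjective.
\end{proof}

\section{A uniform Noether-Lefschetz Theorem}\label{main}

\begin{thm}\label{theorem}
Let $X$ be a smooth complex projective threefold, let $L$ be a very ample line
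bundle on $X$, and let $n\geq5$. Then the Noether-Lefschetz locus of $|L^n|$
has codimension at least two. More precisely, outside a countable union of
closed subvarieties of codimension at least two, every $Y\in|L^n|$ is normal
and $\Pic(X)\to CH^1(Y)$ is surjective.
\end{thm}

We have to verify the two hypotheses of Proposition~\ref{reduction} for
$A=L^n$. This is done in Propositions \ref{smooth} and \ref{singular}, after a
lemma that serves for both.

Embed $X$ in $\PP=\PP(H^0(X,L)^*)$ and write
\[
R_m=H^0(\PP,\OO(m)),\qquad M_m=H^0(X,K_X\otimes L^m).
\]
We use the same letter for an element of $R_m$ and for its restriction to $X$.
For $a\in\PP$ let $W_a\subset R_1$ be the hyperplane of linear forms vanishing
at $a$. Every hyperplane of $R_1$ is of this kind.

\begin{lemma}\label{jets}
\begin{enumerate}
\item[\rm(i)] If $m\geq4$, then $K_X\otimes L^m$ is globally generated and
$M_{m+e}=R_eM_m$ for all $e\geq0$.
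\item[\rm(ii)] Let $a\in\PP$, $j\geq1$ and $m\geq j+4$. If $\zeta\in M_m$
vanishes to order at least $j$ at $a$ (an empty condition when $a\notin X$),
then $\zeta\in W_a^jM_{m-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F$ be $K_X$ regarded as a sheaf on $\PP$. It is $4$-regular by Kodaira
vanishing, so (B) gives (i).

Let $\mathcal N$ be the kernel of the surjection $M_4\otimes\OO_\PP\to\F(4)$.
This map is bijective on global sections, so $H^1(\mathcal N)=0$. For $i\geq2$
the group $H^i(\mathcal N(1-i))$ lies between $H^{i-1}(\F(5-i))=0$ and
$M_4\otimes H^i(\OO_\PP(1-i))=0$. Thus $\mathcal N$ is $1$-regular, and (B)
gives an exact sequence
\[
\OO_\PP(m-5)^{\oplus s}\longrightarrow M_4\otimes\OO_\PP(m-4)
\longrightarrow\F(m)\longrightarrow0 .
\]
By (i), $\zeta$ lifts to some $p\in M_4\otimes R_{m-4}$. Modulo the $j$-th
power of the maximal ideal of $a$, the section $p$ comes from the left-hand
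term. As $m-5\geq j-1$, forms of degree $m-5$ realise every $(j-1)$-jet at
$a$. So after subtracting the image of a global section of the left-hand term,
we may assume that $p$ vanishes to order at least $j$ at $a$. Then
$p\in M_4\otimes W_a^jR_{m-4-j}$, which proves (ii).
\end{proof}

\begin{propose}\label{smooth}
Condition {\rm(\ref{reduction}.1)} holds for $A=L^n$, $n\geq5$.
\end{propose}

\begin{proof}
Suppose that a subvariety violates it, and let $D$ be the smooth locus of the
punctured cone over that subvariety. Take $f$, $k$ and $\mu$ from
Proposition~\ref{period}, and put $m=(k+1)n$. Since $T_fD$ has codimension at
most one, it contains the kernel of a nonzero linear functional $\ell$ on
$H^0(X,L^n)$. By (\ref{period}.1) there is a linear functional $c$ on $M_{kn}$
with
\[
\mu(g\eta)=\ell(g)\,c(\eta)\qquad
\text{for all } g\in H^0(X,L^n),\ \eta\in M_{kn}.
\]

We claim that $\mu$ is evaluation at a point. Since $kn-1\geq4$,
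Lemma~\ref{jets}(i) gives $M_m=R_nM_{kn}$ and $M_{kn}=R_1M_{kn-1}$. As
$\mu\neq0$, there are $h\in R_1$ and $\eta_0\in M_{kn-1}$ with
$c(h\eta_0)\neq0$. So $\{u\in R_1: c(u\eta_0)=0\}$ is a hyperplane, say $W_a$.
For $u\in W_a$ and $q\in R_{n-1}$, factor $uqh\eta_0$ in two ways:
\begin{equation}\label{swap}
\ell(uq)\,c(h\eta_0)=\mu(uqh\eta_0)=\ell(hq)\,c(u\eta_0)=0 .
\end{equation}
Hence $\ell$ kills $W_aR_{n-1}$, and so $\mu$ kills
$W_aR_{n-1}M_{kn}=W_aM_{m-1}$. By Lemma~\ref{jets}(ii) with $j=1$, the point
$a$ lies on $X$ (otherwise $\mu=0$), and $\mu$ kills every section vanishing
at $a$. Thus $\mu(\zeta)=0$ if and only if $\zeta(a)=0$, as claimed.

Since $D$ is a cone, $f\in T_fD$. So all sections in $fM_{kn}$ vanish at $a$,
and Lemma~\ref{jets}(i) gives $f(a)=0$. As $Y_f$ is smooth, we can choose
linear forms $t,u,v$ with $t(a)\neq0$ such that $u/t$ and $v/t$ are local
coordinates on $Y_f$ at $a$. The form
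\[
\beta=t^{kn}\,d(u/t)\wedge d(v/t)
=t^{kn-3}(t\,du\wedge dv+u\,dv\wedge dt+v\,dt\wedge du)
\]
is a global section of $\Omega^2_X\otimes L^{kn}$. Trivialising $L$ by $t$
near $a$, we have
\[
f^{k+1}d(\beta/f^k)=f\,d\beta-k\,df\wedge\beta .
\]
The value of this section at $a$ is $-k\,df\wedge d(u/t)\wedge d(v/t)\neq0$.
So $\mu$ does not kill it, contrary to (\ref{period}.2).
\end{proof}

\begin{propose}\label{singular}
Condition {\rm(\ref{reduction}.2)} holds for $A=L^n$, $n\geq4$.
\end{propose}

\begin{proof}
Projection from $x$ embeds $\tX=\tX_x$ in $X\times\PP(W_x^*)$, and $A_x$ is
the restriction of $L^{n-2}\boxtimes\OO(2)$. So $A_x$ is very ample, and its
sections with smooth zero scheme form a nonempty open set $D$. Suppose that
all these surfaces lie in the Noether-Lefschetz locus. Then
Proposition~\ref{period}, applied to $\tX$, gives an integer $k\geq1$ with
\begin{equation}\label{notonto}
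H^0(A_x)\cdot H^0(K_{\tX}\otimes A_x^k)\neq H^0(K_{\tX}\otimes A_x^{k+1}).
\end{equation}
Since $K_{\tX}=\pi^*K_X\otimes\OO(2E)$, for each $i\geq1$ the space
$H^0(K_{\tX}\otimes A_x^i)$ consists of the elements of $M_{in}$ vanishing to
order at least $2i-2$ at $x$. We have $(k+1)n\geq2k+4$ and $kn-2k+2\geq4$, so
Lemma~\ref{jets} gives
\begin{align*}
H^0(K_{\tX}\otimes A_x^{k+1})
&=W_x^{2k}M_{(k+1)n-2k}\\
&=\big(W_x^2R_{n-2}\big)\cdot\big(W_x^{2k-2}M_{kn-2k+2}\big)\\
&\subset H^0(A_x)\cdot H^0(K_{\tX}\otimes A_x^k).
\end{align*}
This contradicts (\ref{notonto}).
\end{proof}

Theorem~\ref{theorem} now follows from Propositions \ref{reduction},
\ref{smooth} and \ref{singular}.

\begin{rmk}
The number $5$ cannot be lowered in Theorem~\ref{theorem}. The smooth quartics
in $\PP^3$ which contain a line lie in the Noether-Lefschetz locus, and they
form a family of codimension one (see \cite{Green}).
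\end{rmk}

\end{document}
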